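\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=20pt,itemsep=0pt,topsep=0pt,label=(\roman*)}
\newcommand{\T}{\mathbb{T}}

\title{\bf\Large Minimal semigroups of analytic diffeomorphisms of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semigroup of circle diffeomorphisms is \emph{minimal} if all its orbits are dense. It is known that a finite collection of smooth diffeomorphisms can generate a minimal semigroup even though their inverses do not. We prove that this cannot happen for real-analytic diffeomorphisms. We also prove that a finitely-generated minimal semigroup of analytic diffeomorphisms that is not a group is ergodic with respect to Lebesgue measure. Unless it is conjugate to a semigroup of rotations, such a semigroup is expanding, and it remains minimal under small $C^1$ perturbations of its generators.

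These results follow from a theorem about nested forward and backward minimal sets, valid for $C^{2+\alpha}$ diffeomorphisms. The main step is a version of Shimizu's lemma on disjoint horodiscs that requires neither M\"obius transformations nor inverses.
\end{abstract}

\section{Introduction}

If every forward orbit of a homeomorphism of a compact metric space is dense, then so is every backward orbit. The corresponding statement for several maps is false, even on the circle. Barrientos, Ghane, Malicet, and Sarizadeh \cite{BGMS} and Kleptsyn, Kudryashov, and Okunev \cite{KKO} constructed finite collections of circle homeomorphisms that are forward minimal but not backward minimal, and Barrientos and Cisneros \cite{BC} gave examples of class $C^r$, for $r\geq 1$. For this reason, both kinds of minimality are assumed in results such as Antonov's theorem on synchronisation \cite{An} and the theorem of Barrientos, Fakhari, and Sarizadeh on the density of random orbits \cite{BFS}. Some symmetry does survive: He, Jiao, and Xu \cite{HJX} have shown that a semigroup of $C^{1+\alpha}$ diffeomorphisms without finite orbits has as many backward minimal sets as forward ones. In this paper we settle the analytic case.

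Our second subject is the relationship between minimality and ergodicity. For groups this has a long history, for which we refer to Deroin, Kleptsyn, and Navas \cite{DKN}. Barrientos, Fakhari, Malicet, and Sarizadeh \cite{BFMS} ask when a smooth minimal action of a semigroup is ergodic. Extending work of Navas \cite{Na}, they prove that it is, on the circle, if every point is expanded by the inverse of some element. They also point out that a semigroup can fail to be ergodic although the group it generates is ergodic. We will see that for analytic semigroups their expansion hypothesis holds automatically, with two obvious exceptions.

Let $\T=\mathbb{R}/\mathbb{Z}$. All diffeomorphisms in this paper are orientation-preserving diffeomorphisms of $\T$, and a \emph{semigroup} is a nonempty set of them that is closed under composition. Given a semigroup $S$, we write $S^{-1}=\{f^{-1}:f\in S\}$, and we write $S^1$ for $S$ with the identity map adjoined. A set $X$ is \emph{invariant} under $S$ if $f(X)\subset X$ for all $f\in S$. A \emph{minimal set} of $S$ is a nonempty closed invariant set that contains no smaller one, and $S$ is \emph{minimal} if $\T$ is a minimal set. We say that $S$ is \emph{ergodic} if each measurable invariant set has Lebesgue measure $0$ or $1$.

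\begin{problem}\label{problem}
Let $S$ be a finitely-generated minimal semigroup of analytic diffeomorphisms. Must $S^{-1}$ be minimal? If $S$ is not a group, must $S$ be ergodic?
\end{problem}

Both answers are affirmative. To state our results we need one more definition.

\begin{definition}
A semigroup $S$ is \emph{expanding} if for each $x\in\T$ there is an element $f$ of $S$ with $f'(x)>1$.
\end{definition}

(In \cite{BFMS}, $S$ is called expanding when $S^{-1}$ has this property.)

\begin{theorem}\label{main}
Let $S$ be a finitely-generated minimal semigroup of analytic diffeomorphisms. Then $S^{-1}$ is minimal. Furthermore, at least one of the following holds:
\begin{enumerate}
\item $S$ is topologically conjugate to a semigroup of rotations
\item $S$ is a group, or
\item $S$ and $S^{-1}$ are both expanding.
\end{enumerate}
\end{theorem}

In particular, for analytic maps the hypothesis of backward minimality can be removed from the theorems of \cite{An,BFS}. For the next result, recall that the semigroup generated by a finite collection $\mathcal{F}$ is \emph{robustly minimal} if every sufficiently small $C^1$ perturbation of $\mathcal{F}$ generates a minimal semigroup.

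\begin{corollary}\label{ergodic}
Let $S$ be a finitely-generated minimal semigroup of analytic diffeomorphisms that is not a group. Then $S$ is ergodic. If, in addition, $S$ is not topologically conjugate to a semigroup of rotations, then $S$ and $S^{-1}$ are robustly minimal.
\end{corollary}

We do not need the full strength of minimality to prove Theorem~\ref{main}. It is enough that one minimal set lies inside another.

\begin{theorem}\label{nested}
Let $S$ be a finitely-generated semigroup of analytic diffeomorphisms that preserves no probability measure on $\T$. Suppose that a minimal set of $S^{-1}$ is contained in a minimal set of $S$. Then either $S$ is a group, or $S$ and $S^{-1}$ are both minimal and expanding.
\end{theorem}

The closest earlier result is due to Jacques and Short \cite{JS}. They proved that a finitely-generated nonelementary semigroup of real M\"obius transformations that does not accumulate at the identity is a group, provided that its backward limit set lies in its forward limit set. Together with their classification of semigroups, this solves Problem~\ref{problem} for M\"obius transformations. Their proof depends on the isometric action on the hyperbolic plane. We use one device from it: to invert a generator, form an infinite composition in which that generator occurs infinitely often, and look for a subword close to the identity.

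Analyticity enters our arguments only through the fact that an analytic diffeomorphism with infinitely many fixed points is the identity. The result that we actually prove is the following one, which also shows what every smooth counterexample must contain.

\begin{theorem}\label{smooth}
Let $S$ be a semigroup generated by a finite collection $\mathcal{F}$ of $C^{2+\alpha}$ diffeomorphisms, where $0<\alpha\leq 1$. Suppose that $S$ preserves no probability measure, and that a minimal set of $S^{-1}$ is contained in a minimal set of $S$. Then at least one of the following holds:
\begin{enumerate}
\item $S$ and $S^{-1}$ are both minimal and expanding, or
\item for each $f\in\mathcal{F}$ there exists $g\in S^1$ such that $fg$ has infinitely many fixed points.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:distortion} and~\ref{sec:minimal} contain preliminaries. In Section~\ref{sec:edges} we show that the points of a backward minimal set at which the derivatives of $S^{-1}$ are bounded are separated from one another, much as the parabolic fixed points of a Fuchsian group are. We then obtain alternative (ii) of Theorem~\ref{smooth} when there are such points (Section~\ref{sec:bounded}), and when there are none but the minimal set is nowhere dense (Section~\ref{sec:cantor}).

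\section{Distortion}\label{sec:distortion}

We identify subsets of $\T$ with their preimages in $\mathbb{R}$. By an \emph{interval} we mean a bounded nondegenerate interval $J$ of $\mathbb{R}$, considered up to integer translation, and we denote its length by $|J|$. Diffeomorphisms act on intervals through their lifts. If $J$ has end points $x$ and $y$, then we define
\[
Q(g,J)=\frac{|g(J)|}{|J|\sqrt{g'(x)g'(y)}}.
\]
The chain rule gives $Q(fg,J)=Q(f,g(J))\,Q(g,J)$.

Suppose that $g$ is of class $C^{2+\alpha}$, and let $m$ be the midpoint of $J$. Expanding $g'$ and $\log g'$ to first order about $m$, we see that $|g(J)|/|J|$ and $\sqrt{g'(x)g'(y)}$ are both equal to $g'(m)(1+O(|J|^{1+\alpha}))$ as $|J|\to0$, uniformly in $m$. Therefore, for any finite collection $\mathcal{G}$ of $C^{2+\alpha}$ diffeomorphisms, there is a constant $L\geq 2$ such that
\[
L^{-1}\leq g'\leq L,\qquad |\log g'(x)-\log g'(y)|\leq L|x-y|,\qquad |\log Q(g,J)|\leq L|J|^{1+\alpha},
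\]
for all $g\in\mathcal{G}$, all points $x$ and $y$, and all intervals $J$. We call $L$ a \emph{distortion constant} for $\mathcal{G}$.

Now let $t=g_n\dotsb g_1$, where $g_k\in\mathcal{G}$, and let $J_0=J$ and $J_k=g_k(J_{k-1})$. By summing the preceding inequalities we obtain the standard estimates
\begin{align}
|\log t'(x)-\log t'(y)|&\leq L\sum_{k=0}^{n-1}|J_k|, &&\text{for } x,y\in\overline{J},\label{first}\\
|\log Q(t,J')|&\leq L\sum_{k=0}^{n-1}|J_k|^{1+\alpha}, &&\text{for intervals } J'\subset J.\label{second}
\end{align}

\section{Minimal sets}\label{sec:minimal}

We use the following consequence of the main theorem of Malicet \cite{Ma}, who shows that almost every sequence has the stated property.

\begin{theorem}\label{malicet}
Let $\mathcal{G}$ be a finite collection of homeomorphisms of $\T$ with no common invariant probability measure. For each $x\in\T$ there is an open interval $J$ containing $x$ and a sequence $(g_n)$ in $\mathcal{G}$ such that $|g_n\dotsb g_1(J)|\to0$ exponentially fast.
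\end{theorem}

Notice that the orbit of each point of a minimal set is dense in that set.

\begin{lemma}\label{contract}
Let $T$ be a finitely-generated semigroup of $C^{2+\alpha}$ diffeomorphisms that preserves no probability measure, and let $K$ be a minimal set of $T$. Then $K$ is perfect, and there is a number $\delta\in(0,1)$ and a finite subset $\mathcal{C}$ of $T$ with the following properties.
\begin{enumerate}
\item If $|J|\leq\delta$, then some element $t$ of $\mathcal{C}$ satisfies $t'\leq\frac12$ on $\overline{J}$.
\item If $U$ is an open interval that meets $K$, and $|U|\leq\delta$, then some element $g$ of $T$ satisfies $g(\overline{U})\subset U$ and $g'\leq\frac12$ on $\overline{U}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonempty finite invariant set carries an invariant probability measure, so $K$ is infinite. Its set of accumulation points is then nonempty, closed, and invariant, so it equals $K$.

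By Theorem~\ref{malicet} and \eqref{first}, for each $x\in\T$ there exists $t\in T$ with $t'(x)<\frac12$. Statement (i) follows by compactness.

For (ii), cover $K$ by finitely many sets $t_i^{-1}(U)$, where $t_i\in T$. Every sufficiently short closed interval that meets $K$ lies in one of these sets. Using (i) $n$ times, we find $s\in T$ with $s'\leq 2^{-n}$ on $\overline{U}$. Since $s(\overline{U})$ meets $K$, one of the maps $t_is$ has the required properties if $n$ is large.
\end{proof}

From here until the end of Section~\ref{sec:cantor}, $S$ and $\mathcal{F}$ are as in Theorem~\ref{smooth}. We write $T=S^{-1}$ and $\mathcal{G}=\{f^{-1}:f\in\mathcal{F}\}$, and we fix minimal sets $K$ of $T$ and $M$ of $S$ with
\[
K\subset M.
\]
We also fix a distortion constant $L$ for $\mathcal{G}$, and we let $\delta$ and $\mathcal{C}$ be given by Lemma~\ref{contract} for $T$ and $K$.

\begin{lemma}\label{repel}
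There exist $p\in\T$, $q\in T$, and $\eta\in(0,\frac12)$ such that $q(p)=p$ and $q'\geq2$ on $[p-\eta,p+\eta]$, and such that every open interval $J$ that meets $K$ contains a point that is mapped to $p$ by an element of $T$. Furthermore, for each such $J$ there exists $t\in T$ with $|t(J)|\geq\eta$.
\end{lemma}
\begin{proof}
Lemma~\ref{contract}(ii), applied to $S$ and $M$, gives an element $s$ of $S$ with a fixed point $p$ near which $s'\leq\frac12$, and which attracts a point of $M$. Hence $p\in M$. Let $q=s^{-1}$, and choose $\eta$ small. As $J$ meets $M$, it contains a point of the $S$-orbit of $p$, so some image of $J$ under $T$ contains $p$. The last assertion follows because $q$ at least doubles the length of any interval that contains $p$ and is shorter than $\eta$.
\end{proof}

\section{Edges}\label{sec:edges}

For $x\in\T$, define
\[
\psi(x)=\sup_{t\in T^1}t'(x)\in[1,+\infty].
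\]
The points at which $\psi=1$ are the \emph{non-expandable points} of \cite{DKN}. The function $\psi$ is lower semicontinuous, and by the chain rule
\begin{equation}\label{psi}
t'(x)\,\psi(t(x))\leq\psi(x),\qquad\text{for } t\in T.
\end{equation}
Let
\[
Y=\{x\in K:\psi(x)<+\infty\}\quad\text{and}\quad Y_A=\{x\in K:\psi(x)\leq A\}.
\]
Each set $Y_A$ is closed. By \eqref{psi}, the set $Y$ is invariant under $T$, and if $t\in T$ fixes a point $y$ of $Y$, then $t'(y)\leq1$.

An \emph{edge} is an open interval $G=(x,y)$ with both end points in $Y$. Its \emph{weight} is
\[
\ell(G)=\ell(x,y)=|x-y|\sqrt{\psi(x)\psi(y)}.
\]
Clearly $|G|\leq\ell(G)$. Elements of $T$ map edges to edges, and \eqref{psi} gives
\begin{equation}\label{weight}
\ell(t(G))\leq Q(t,G)\,\ell(G).
\end{equation}
Given $A,B\in\{1,2,4,\dotsc\}$ with $A\leq B$, we say that $G$ has \emph{type} $(A,B)$ if the smaller of $\psi(x)$ and $\psi(y)$ lies in $[A,2A)$ and the larger lies in $[B,2B)$. In that case $|G|\leq\ell(G)/\sqrt{AB}$.

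It may help to picture a horodisc of Euclidean diameter $1/\psi(x)$ in the upper half-plane, based at each point $x$ of $Y$. Then $\ell(x,y)$ is Penner's lambda length \cite{Pe} of a pair of horodiscs, up to normalisation. The next theorem says that these horodiscs cannot overlap deeply, which for the cusps of a Fuchsian group is a consequence of Shimizu's lemma \cite{Sh}.

\begin{theorem}\label{shimizu}
There is a constant $c>0$ such that every edge that meets $K$ has weight at least $c$.
\end{theorem}

The difficulty is that we have no bound on the sum in \eqref{second} for a word that expands a given edge. Instead of following one edge, we follow a point, and at each step we surround it by an edge of almost least weight. The edges responsible for increasing this weight can then be counted.

\begin{proof}
For $z\in\T$, let $\lambda(z)$ be the infimum of the weights of the edges that contain $z$ (or $+\infty$ if there are none). We first show that $\lambda(p)>0$. Let $G$ be an edge containing $p$, and let $n\geq0$ be the least integer with $|q^n(G)|\geq\eta$. Lengths at least double up to time $n$, so $\sum_{k<n}|q^k(G)|^{1+\alpha}\leq2\eta<1$. If $L_q$ is a distortion constant for $\{q\}$, then \eqref{second} and \eqref{weight} give $\eta\leq\ell(q^n(G))\leq e^{L_q}\ell(G)$. Hence $\lambda(p)\geq\eta e^{-L_q}$.

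Choose $r>0$ small enough that
\begin{equation}\label{rsmall}
4r\leq\lambda(p),\qquad \exp\big(L(2r)^{1+\alpha}\big)\leq\frac32,\qquad \frac{400(5r)^\alpha}{(1-2^{-\alpha/2})^2}<\frac1{2L}.
\end{equation}
We will prove the theorem with $c=r$. Suppose then that some edge of weight less than $r$ meets $K$. By Lemma~\ref{repel}, it contains a point $z_0$ for which there are $g_1,\dots,g_N\in\mathcal{G}$ such that the points $z_k=g_k(z_{k-1})$ satisfy $z_N=p$. Since $\psi(p)=+\infty$, we see from \eqref{psi} that no point $z_k$ lies in $Y$. The numbers $\lambda_k=\lambda(z_k)$ are finite, with $\lambda_0<r$ and $\lambda_N\geq4r$.

Let $\theta>0$ be smaller than $r/(10N)$ and smaller than each nonzero difference $|\lambda_j-\lambda_k|$. For each $k$, choose an edge $G_k$ containing $z_k$ with $\ell(G_k)\leq\lambda_k+\theta$. Then
\begin{equation}\label{avoid}
z_k\notin G_j\pmod{\mathbb{Z}}\qquad\text{whenever }\lambda_j<\lambda_k.
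\end{equation}
Also, the edge $g_{k+1}(G_k)$ contains $z_{k+1}$, so
\begin{equation}\label{step}
\lambda_{k+1}\leq(\lambda_k+\theta)\exp\big(L|G_k|^{1+\alpha}\big).
\end{equation}

Let $k_1<\dots<k_m=N$ be those indices $k$ for which $\lambda_k<\lambda_j$ whenever $k<j\leq N$. The numbers $\lambda_{k_i}$ increase strictly, the first is less than $r$, and
\[
\lambda_{k_{i+1}}=\min_{j>k_i}\lambda_j\leq\lambda_{k_i+1}.
\]
If $\lambda_{k_i}<r$, then $\lambda_{k_{i+1}}\leq2r$, by \eqref{rsmall} and \eqref{step}. So the first of these numbers to reach $r$ is at most $2r$. Let $P$ be the set of indices $k_i$ with $r\leq\lambda_{k_i}<4r$. Taking logarithms in \eqref{step} and summing over $P$, we obtain $\log2\leq\sum_{k\in P}(\theta/r+L|G_k|^{1+\alpha})$. Since $N\theta/r<\frac1{10}$, it follows that
\begin{equation}\label{lower}
\sum_{k\in P}|G_k|^{1+\alpha}\geq\frac1{2L}.
\end{equation}

Next we bound this sum from above. Fix a type $(A,B)$, and consider those $k\in P$ for which $G_k$ has this type. Each such edge has weight at most $5r$, so its length is at most $d=5r/\sqrt{AB}$. Let $U_k$ and $V_k$ be the components of $\mathbb{R}\setminus Y_{2A}$ and $\mathbb{R}\setminus Y_{2B}$, respectively, that contain $z_k$. These are edges containing $z_k$, so they have weight at least $r$. Therefore
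\[
|U_k|\geq\frac r{2A}\quad\text{and}\quad|V_k|\geq\frac r{2B}.
\]
Both end points of $G_k$ lie in $Y_{2B}$, so $V_k\subset G_k$. The numbers $\lambda_k$, for $k\in P$, are distinct, so \eqref{avoid} shows that the components $V_k$ are distinct modulo $\mathbb{Z}$, and hence disjoint in $\T$.

On the other hand, there are at most $2A/r$ different intervals $U_k$ in $\T$, and they have at most $4A/r$ end points. One end point of $G_k$ lies in $Y_{2A}$, so $\overline{G_k}$ contains an end point of $U_k$, and $V_k$ lies within a distance $d$ of that point. Thus all the intervals $V_k$ lie in a subset of $\T$ of measure at most $8Ad/r$. The number of indices $k$ under consideration is therefore at most
\[
\frac{8Ad}{r}\cdot\frac{2B}{r}=\frac{400}{d},
\]
and they contribute at most $400d^\alpha=400(5r)^\alpha(AB)^{-\alpha/2}$ to the sum in \eqref{lower}. Summing over all types, and using the last inequality of \eqref{rsmall}, we contradict \eqref{lower}.
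\end{proof}

We need two consequences of this theorem. The first says that there are not many edges of bounded weight. (Remember that edges are counted modulo $\mathbb{Z}$.)

\begin{corollary}\label{summable}
For each $R>0$, the sum of $|G|^{1+\alpha}$ over all edges $G$ of weight at most $R$ is finite.
\end{corollary}
\begin{proof}
If $x<y<z$ are points of $Y_A$, then the edge $(x,z)$ meets $K$, so $z-x\geq c/A$. Hence an interval of length $\rho$ contains at most $2\rho A/c+2$ points of $Y_A$. An edge of type $(A,B)$ and weight at most $R$ has length at most $R/\sqrt{AB}$. There are $O(A)$ choices in $\T$ for an end point in $Y_{2A}$, and then $O(\sqrt{B/A})$ choices for the other end point, with constants that depend only on $c$ and $R$. So the edges of this type contribute $O((AB)^{-\alpha/2})$ to the sum, and this is summable over all types.
\end{proof}

The second consequence is that a map of small distortion cannot move a point of $Y$ that is close, in weight, to fixed points on either side.

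\begin{lemma}\label{rigid}
For each $R>0$ there exists $\sigma\in(0,\log2)$ with the following property. Let $a<x<b$ be points of $Y$ with $\ell(a,x)\leq R$ and $\ell(x,b)\leq R$. Suppose that a lift $w$ of an element of $T$ fixes $a$ and $b$, and satisfies $|\log Q(w,J)|\leq\sigma$ for all intervals $J\subset(a,b)$. Then $w(x)=x$.
\end{lemma}
\begin{proof}
We have $w'(a)\leq1$ and $w'(b)\leq1$, and $w'(a)w'(b)=Q(w,(a,b))^{-2}\geq e^{-2\sigma}$. So both derivatives lie in $[e^{-2\sigma},1]$. For $\xi\in(a,b)$, let $\phi(\xi)=(\xi-a)/(b-\xi)$. Then
\[
\frac{\phi(w(\xi))}{\phi(\xi)}=\frac{Q(w,(a,\xi))}{Q(w,(\xi,b))}\sqrt{\frac{w'(a)}{w'(b)}}\in[e^{-3\sigma},e^{3\sigma}].
\]
Suppose that $w(x)\neq x$, and let $y=w^2(x)$. The edge between $x$ and $y$ contains the point $w(x)$ of $K$, and the edge $(a,b)$ contains $x$, so both have weight at least $c$. Also, $\ell(y,b)\leq e^{2\sigma}R$, by \eqref{weight}. Multiplying the identity
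\[
|y-x|(b-a)=(x-a)(b-y)\left|\frac{\phi(y)}{\phi(x)}-1\right|
\]
by $\sqrt{\psi(a)\psi(b)\psi(x)\psi(y)}$, we obtain
\[
c^2\leq\ell(x,y)\,\ell(a,b)\leq R^2e^{2\sigma}(e^{6\sigma}-1).
\]
This is false if $\sigma$ is sufficiently small.
\end{proof}

\section{Points of bounded expansion}\label{sec:bounded}

Here we deal with the case in which $Y$ is not empty.

\begin{theorem}\label{caseone}
Suppose that $Y\neq\varnothing$. Then for each $h\in\mathcal{G}$ there exists $v\in T^1$ such that $vh$ has infinitely many fixed points.
\end{theorem}
\begin{proof}
The invariant set $Y$ is dense in $K$, so it is infinite. Hence there is an edge $U$ with $|U|\leq\delta$ that contains a point of $Y$. Let $g$ be given by Lemma~\ref{contract}(ii), and write $g^n(U)=(a_n,b_n)$. These edges meet $K$, they have length at most $2^{-n}$, and
\[
a_0<a_1<a_2<\dots<b_2<b_1<b_0.
\]
By \eqref{second}, applied to $\{g\}$, the numbers $Q(g^n,J)$ are bounded for $n\geq0$ and $J\subset U$. It follows from \eqref{weight} that there is a constant $R$ such that, for every $n$, each edge with end points in $\{a_n,a_{n+1},b_{n+1},b_n\}$ has weight at most $R$.

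Let $\sigma$ be given by Lemma~\ref{rigid}, with $2R$ in place of $R$. By Corollary~\ref{summable}, we can choose $\varepsilon\in(0,\min\{\delta,\eta\})$ such that the set $\mathcal{E}$ of edges with $\ell(G)\leq2R$ and $|G|\leq\varepsilon$ satisfies
\begin{equation}\label{budget}
L\sum_{G\in\mathcal{E}}|G|^{1+\alpha}\leq\sigma.
\end{equation}

By a \emph{walk} we mean a sequence of edges $G_0,G_1,\dotsc$ together with maps $g_k\in\mathcal{G}$ such that $G_k=g_k(G_{k-1})$. Suppose that $G_0,\dots,G_n$ is a walk with $G_0,\dots,G_{n-1}\in\mathcal{E}$. By deleting loops, we obtain a walk from $G_0$ to $G_n$ in which no edge is repeated. The composition $u\in T^1$ of the maps along this shorter walk satisfies
\begin{equation}\label{erase}
u(G_0)=G_n\quad\text{and}\quad|\log Q(u,J)|\leq\sigma\quad\text{for all }J\subset G_0,
\end{equation}
by \eqref{second} and \eqref{budget}.

We now construct an infinite walk that uses $h$ infinitely often. Choose $n_0$ such that each element of $\mathcal{C}$ is a word of length at most $n_0$ in $\mathcal{G}$, and let $\varepsilon'=L^{-n_0-2}\varepsilon$. Start from an edge $G_0=(a_m,b_m)$ of length less than $\varepsilon'$, and repeat the following three steps indefinitely.
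\begin{enumerate}[label=(\alph*)]
\item The current edge meets $K$, so by Lemma~\ref{repel} some word in $\mathcal{G}$ expands it to length at least $\eta$. Follow this word until the length is first at least $\varepsilon'$.
\item Apply $h$.
\item Apply elements of $\mathcal{C}$, each at least halving the length, until the length is less than $\varepsilon'$.
\end{enumerate}
After step (b) the length is less than $L^2\varepsilon'$, so step (c) is possible, and every edge of the walk has length at most $\varepsilon$. If $G_0,\dots,G_{n-1}\in\mathcal{E}$, then \eqref{weight} and \eqref{erase} give $\ell(G_n)\leq e^\sigma R\leq2R$. By induction, the whole walk lies in $\mathcal{E}$.

Only finitely many members of $\mathcal{E}$ have length at least $\varepsilon'$, so step (b) is applied twice to the same edge $H$. There is therefore a walk in $\mathcal{E}$ from $h(H)$ to $H$. Delete its loops, let $v\in T^1$ be the composition of the maps that remain, and let $w=vh$. Then $w(H)=H$, and the edges to which the letters of $w$ are applied in turn are distinct members of $\mathcal{E}$. Hence
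\[
|\log Q(w,J)|\leq\sigma\quad\text{for all }J\subset H.
\]

Finally, choose $u$ as in \eqref{erase} with $u(G_0)=H$, and choose the lift of $w$ that fixes the end points $u(a_m)$ and $u(b_m)$ of $H$. For $n\geq m$, each edge with end points in $\{u(a_n),u(a_{n+1}),u(b_{n+1}),u(b_n)\}$ has weight at most $2R$. Lemma~\ref{rigid} shows that if $w$ fixes $u(a_n)$ and $u(b_n)$, then it also fixes $u(a_{n+1})$ and $u(b_{n+1})$. So $w$ fixes $u(a_n)$ for every $n\geq m$.
\end{proof}

\section{Nowhere dense minimal sets}\label{sec:cantor}

When $Y$ is empty we use the principle, familiar from the work of Duminy (see \cite{Na}) and Ghys \cite{Gh}, that a map close to the identity has difficulty preserving a Cantor set. We begin with a standard expansion argument.

\begin{lemma}\label{porous}
Suppose that $Y=\varnothing$ and $K$ is nowhere dense. Then there are constants $\gamma,\kappa\in(0,1)$ such that every interval $J$ with $|J|\leq\gamma$ contains an interval of length $\kappa|J|$ that is disjoint from $K$. In particular, $K$ has Lebesgue measure $0$.
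\end{lemma}
\begin{proof}
By compactness, there is a finite subset $\mathcal{D}$ of $T$ and a number $\gamma\in(0,1)$ such that, on each interval of length at most $\gamma$ that meets $K$, some element of $\mathcal{D}$ has derivative at least $2$. We can assume that $J$ meets $K$. Apply such elements in succession until the image of $J$ is longer than $\gamma$, and let $t$ be their composition. The earlier lengths sum to at most $2\gamma$. By \eqref{first}, applied to $\mathcal{D}$, the ratio of any two values of $t'$ on $J$ is bounded independently of $J$, and so is $|t(J)|$.

As $K$ is nowhere dense, every interval of length at least $\gamma$ contains an interval of some fixed length that is disjoint from $K$. Choose one inside $t(J)$. Its preimage under $t$ occupies a definite proportion of $J$, and it is disjoint from $K$ because $t(K)\subset K$. The last assertion follows from the Lebesgue density theorem.
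\end{proof}

\begin{theorem}\label{casetwo}
Suppose that $Y=\varnothing$ and $K$ is nowhere dense. Then for each $h\in\mathcal{G}$ there exists $v\in T$ such that $vh$ has infinitely many fixed points.
\end{theorem}
\begin{proof}
At each point of $K$, the elements of $T$ have arbitrarily large derivatives, because $Y=\varnothing$, and arbitrarily small derivatives, by Lemma~\ref{contract}(i). Hence there is a finite collection $\mathcal{H}$ of maps of the form $vh$, where $v\in T$, such that at each point of $K$ one member of $\mathcal{H}$ has derivative greater than $1$ and another has derivative less than $1$. Let $L_1$ be a distortion constant for $\mathcal{H}$.

Choose $x_0\in K$, and let $t_0$ be the identity map. Define $t_n=h_nt_{n-1}$ and $x_n=t_n(x_0)$ recursively, choosing $h_n\in\mathcal{H}$ so that $h_n'(x_{n-1})>1$ if $t_{n-1}'(x_0)\leq1$, and $h_n'(x_{n-1})<1$ otherwise. Then $L_1^{-1}\leq t_n'(x_0)\leq L_1$ for all $n$. So the maps $w_{ij}=t_jt_i^{-1}$, for $i\leq j$, satisfy $w_{ij}'(x_i)\leq L_1^2$.

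Fix an integer $m>2/\kappa$, and let $\tau=1/(8m)$. Given a large integer $N$, let
\[
\rho=\frac{\tau}{4L_1^3N}\leq\gamma\quad\text{and}\quad J_i=[x_i-\rho,x_i+\rho].
\]
We claim that
\begin{equation}\label{schwartz}
|\log w_{ij}'(\xi)-\log w_{ij}'(x_i)|\leq\tau,\qquad\text{for }\xi\in J_i\text{ and }0\leq i\leq j\leq N.
\end{equation}
This follows by induction on $j$, as in Schwartz's argument \cite{Sc}. Indeed, if it holds for $w_{ik}$ whenever $i\leq k<j$, then $|w_{ik}(J_i)|\leq2\rho e^\tau L_1^2\leq4\rho L_1^2$ for those $k$, and \eqref{first} bounds the left-hand side of \eqref{schwartz} by $4N\rho L_1^3=\tau$.

Divide $\T$ into equal arcs of length between $\tau\rho/2$ and $\tau\rho$. Since $K$ is compact and has measure $0$, and $\tau\rho$ is a constant multiple of $1/N$, the number of arcs that meet $K$ is $o(N)$ as $N\to\infty$. Divide $[-\log L_1,\log L_1]$ into a fixed number of intervals of length at most $\tau$. If $N$ is large, then there are indices $0\leq i<j\leq N$ such that $x_i$ and $x_j$ lie in the same arc, and $\log t_i'(x_0)$ and $\log t_j'(x_0)$ lie in the same interval.

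The map $w=w_{ij}=h_j\dotsb h_{i+1}$ has the form $vh$, where $v\in T$. By \eqref{schwartz}, we have $|\log w'|\leq2\tau$, and hence $|w'-1|\leq3\tau$, on $J_i$. So, for a suitable lift,
\[
|w(\xi)-\xi|\leq\tau\rho+3\tau\rho=\frac{\rho}{2m},\qquad\text{for }\xi\in J_i.
\]
Let $x$ be a point of $K$ with $|x-x_i|\leq\rho/2$, and suppose that $w(x)\neq x$. Then $x,w(x),\dots,w^m(x)$ is a strictly monotonic sequence in $K\cap J_i$. It divides the interval $J$ between $x$ and $w^m(x)$ into $m$ pieces, the ratio of any two of whose lengths is at most $e^{2\tau m}<2$. Each piece therefore has length at most $2|J|/m<\kappa|J|$, contrary to Lemma~\ref{porous}. Thus $w$ fixes every point of $K$ within a distance $\rho/2$ of $x_i$. There are infinitely many of these points, because $K$ is perfect.
\end{proof}

\section{Proofs of the main theorems}

We prove the results of the introduction in order of decreasing generality.

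\begin{proof}[Proof of Theorem~\ref{smooth}]
Suppose that (ii) fails. Then there exists $f\in\mathcal{F}$ such that $fg$ has finitely many fixed points for every $g\in S^1$. On taking inverses, we see that $vf^{-1}$ has finitely many fixed points for every $v\in T^1$. Theorem~\ref{caseone} shows that $Y=\varnothing$, and then Theorem~\ref{casetwo} shows that $K$ contains an open interval $J$.

Let $x\in M$. Since $J\subset M$, there exists $s\in S$ with $s(x)\in J$, so $x\in s^{-1}(K)\subset K$. Therefore $K=M$. This set is invariant under both $S$ and $S^{-1}$, so the same is true of its boundary, which is a proper closed subset of $K$. The boundary must then be empty, and $K=M=\T$. Thus $S$ and $S^{-1}$ are both minimal, and $S^{-1}$ is expanding because $Y=\varnothing$.

Our standing assumptions now hold with the roles of $S$ and $S^{-1}$ interchanged. For $g\in S^1$, the map $gf$ is conjugate to $fg$, so it has finitely many fixed points. Applying Theorem~\ref{caseone} with $S$ in place of $T$, we deduce that the derivatives of $S$ are unbounded at every point of $\T$. So $S$ is expanding too.
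\end{proof}

\begin{proof}[Proof of Theorem~\ref{nested}]
Apply Theorem~\ref{smooth} to a finite generating set $\mathcal{F}$ of $S$. In case (ii), each of the analytic maps $fg$ is the identity. Hence $S$ contains the identity and the inverse of each generator, so it is a group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $S$ preserves a probability measure $\mu$. The support of $\mu$ is a closed invariant set, so it is $\T$. There are no atoms, since those of greatest mass would form a finite invariant set. Hence $x\mapsto\mu([0,x])$ is a homeomorphism of $\T$, and it conjugates $S$ to a semigroup of rotations. As $S$ is minimal and finitely generated, one of these rotations is irrational, so $S^{-1}$ is minimal.

Suppose now that $S$ preserves no probability measure. By compactness $S^{-1}$ has a minimal set, and this lies in the minimal set $\T$ of $S$. The result follows from Theorem~\ref{nested}, since $S^{-1}=S$ if $S$ is a group.
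\end{proof}

For the corollary we need two known results. The first is \cite[Theorems~A and~B]{BFMS}: if $S$ is a finitely-generated minimal semigroup of $C^{1+\alpha}$ diffeomorphisms, and $S^{-1}$ is expanding, then $S$ is robustly minimal and ergodic. The second is the theorem of Katok and Herman \cite{He,KH}: if $f$ is a $C^2$ diffeomorphism with irrational rotation number, then each measurable set $X$ with $f(X)=X$ has measure $0$ or $1$.

\begin{proof}[Proof of Corollary~\ref{ergodic}]
In case (iii) of Theorem~\ref{main}, the first of these results applies to both $S$ and $S^{-1}$. In case (i), some element $f$ of $S$ has irrational rotation number. Let $X$ be a measurable set with $f(X)\subset X$, and let $W=X\setminus f(X)$. The sets $f^n(W)$, for $n\in\mathbb{Z}$, are disjoint. If $W$ had positive measure, then by splitting it into two parts of positive measure and taking their orbits we would contradict the theorem of Katok and Herman. So $X$ differs by a null set from $X_0=\bigcap_{n\geq0}f^n(X)$. Since $f(X_0)=X_0$, the measure of $X$ is $0$ or $1$.
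\end{proof}

\section{Concluding remarks}

Neither of the first two alternatives in Theorem~\ref{main} can be omitted. An irrational rotation generates a minimal semigroup that is neither a group nor expanding, and the modular group is minimal but has non-expandable points \cite{DKN}. Corollary~\ref{ergodic} makes no assertion about the ergodicity of groups.

By Theorem~\ref{smooth}, all our conclusions remain valid for semigroups of $C^{2+\alpha}$ diffeomorphisms in which every element other than the identity has finitely many fixed points. The smooth examples of \cite{BC} show that some such hypothesis is needed for $S^{-1}$ to be minimal. We do not know whether it is needed for the ergodicity of a minimal semigroup. Nor do we know whether Theorem~\ref{smooth} holds for $C^2$ diffeomorphisms, as the sums over types in Section~\ref{sec:edges} diverge when $\alpha=0$.

\end{document}
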